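\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\B{\mathcal B}
\newcommand\C{\mathcal C}
\newcommand\HH{\mathcal H}
\newtheorem{THM}{Theorem}[section]
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}

\begin{document}
\title[A doubly exponential threshold]{The threshold for unavoidable induced subgraphs in prime graphs is doubly exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A graph is \emph{prime} if it has no non-trivial module. Chudnovsky, Kim, Oum, and Seymour gave, for each $n$, a list of prime graphs of order linear in $n$ such that every prime graph with at least $N(n)$ vertices has an induced subgraph in the list. The best previous upper bound on the least such $N(n)$, due to Malliaris and Terry, is triply exponential. We prove that $N(n)=2^{2^{\Theta(n)}}$. More precisely, we determine $\log_2 N(n)$ up to a factor $O(n)$ in terms of a Ramsey number, and deduce that
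\[2^{n/4-7}\le \log_2N(n)\le O(n2^{n/2}).\]
If the chains in the list are given their own length $t\ge n$, then the logarithm of the threshold is $\Theta(nt)+2^{\Theta(n)}$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Graphs are finite and simple, and $\log$ is the logarithm to base $2$. A Ramsey-type theorem says that a large object contains one of a few structures, and one would like to know how large is large enough. Here are some results of this kind.
\begin{description}
\item[Erd\H os, Szekeres~\cite{ES}; Erd\H os~\cite{Erdos}] \itshape The least number $R(n)$ of vertices forcing $K_n$ or $\overline{K_n}$ satisfies $2^{n/2}<R(n)\le 4^n$ for $n\ge3$.
\item[folklore] A \textbf{connected} graph with no induced $K_n$, $K_{1,n}$, or path of length $n$ has at most $2^{O(n^2)}$ vertices.
\item[Anstee, Lu~\cite{AL}] A \textbf{twin-free} bipartite graph with no induced matching, co-matching, or half-graph of size $n$ has at most $2^{O(n^2)}$ vertices. (That some bound exists was shown by Ding, Oporowski, Oxley, and Vertigan~\cite{DOOV}.)
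\item[Hons~\cite{Hons}] For twin-free bipartite graphs of \textbf{bounded VC-dimension}, the preceding bound can be made polynomial in $n$.
\end{description}

We answer the same question for prime graphs, where the threshold turns out to be one exponential higher. A vertex $v\notin X$ is \emph{mixed} on a set $X$ if it is neither complete nor anticomplete to $X$. A graph $G$ is \emph{prime} if for every $X\subseteq V(G)$ with $2\le\abs X<\abs{V(G)}$, some vertex is mixed on $X$. The following graphs are needed.
\begin{itemize}
\item $K_{1,n}^{(1)}$ is the star $K_{1,n}$ with each edge subdivided once.
\item Take disjoint $n$-sets $A$, $B$ and join them by a perfect matching. Making both sets cliques gives the line graph $L(K_{2,n})$, and making exactly one a clique gives the \emph{thin spider} with $n$ legs.
\item The \emph{half-graph} $H_n$ has independent sets $A=\{a_1,\ldots,a_n\}$ and $B=\{b_1,\ldots,b_n\}$, with $a_ib_j$ an edge exactly when $i\ge j$. Making $B$ a clique gives the \emph{half split graph} $H_n'$ of height $n$. Adding to $H_n'$ a vertex with neighborhood $A$ gives $H'_{n,I}$, and adding instead a vertex with neighborhood $\{a_n\}$ gives $H_n^*$.
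\item A \emph{chain} of length $t$ from $\{v_0,v_1\}$ to $v_t$ is a sequence $v_0,\ldots,v_t$ of distinct vertices in which, for each $i\ge2$, $v_{i-1}$ is the only neighbor or the only non-neighbor of $v_i$ among $v_0,\ldots,v_{i-1}$.
\end{itemize}
Let $\B_n$ consist of $K_{1,n}^{(1)}$, $L(K_{2,n})$, the thin spider with $n$ legs, $H_n$, $H'_{n,I}$, $H_n^*$, and their complements. Let $\C_t$ be the set of prime graphs induced by chains of length $t$. Both families are closed under complementation.

\begin{THM}[Chudnovsky, Kim, Oum, and Seymour~\cite{CKOS}]\label{thm:ckos}
For each $n\ge3$, all sufficiently large prime graphs have an induced subgraph in $\B_n\cup\C_n$.
\end{THM}

Let $N(n,t)$ be the least $N$ such that every prime graph with at least $N$ vertices has an induced subgraph in $\B_n\cup\C_t$, and let $N(n)=N(n,n)$. The proof in~\cite{CKOS} gives $N(n)\le R(m)$ for a recursively defined number $m$, which is at least $2^{2^{2^{2n-5}}}$. Malliaris and Terry~\cite{MT} used model-theoretic stability to obtain a bound that is far smaller than $R(m)$ but still exceeds $m$. We know of no later improvement and of no published lower bound.

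A \emph{remnant} of a family $\HH$ of graphs is a graph $H\setminus I$, where $H\in\HH$ and $I$ is an independent set of $H$. Let $\rho(\HH)$ be the maximum number of vertices in a graph with no induced remnant of $\HH$, and put $\rho(n)=\rho(\B_n\cup\C_n)$. Thus $\rho(n)+1$ is a Ramsey number, whose definition puts no primeness condition on the host graph. Our main result is that this number controls $\log N(n)$.

\begin{THM}\label{thm:main}
There is a constant $C$ such that for every $n\ge32$,
\[\rho(n)\le\log N(n)\le Cn\rho(n).\]
Moreover $2^{n/4-7}\le\rho(n)<2^{n/2}$. In particular, $N(n)=2^{2^{\Theta(n)}}$.
\end{THM}

So $\log\log N(n)=\log\rho(n)+O(\log n)$. We do not determine the constant in the exponent of $\rho(n)$, which lies between $1/4$ and $1/2$. We will see that $\rho(n)<R(\lfloor n/2\rfloor+1)$, so raising the constant $1/4$ would give an exponential improvement of Erd\H os's lower bound on $R(n)$.

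The same proof shows that longer chains cost only a single exponential.

\begin{THM}\label{thm:two}
There are constants $c,C>0$ such that for all $t\ge n\ge32$,
\[c\,(nt+2^{n/4})\le\log N(n,t)\le C\,(nt+n4^n).\]
\end{THM}

\section{Chains and remnants}\label{sec:remnant}

For distinct vertices $u,v$, let $e(u,v)=1$ if they are adjacent and $e(u,v)=0$ otherwise. The \emph{trace} of $v$ on a set $Z$ not containing $v$ is the set of neighbors of $v$ in $Z$. A graph is \emph{$n$-free} if it has no induced subgraph in $\B_n$. Throughout, $n\ge3$.

An initial segment of a chain is a chain. We quote two further facts.

\begin{PROP}[{\cite[Proposition 2.1 and Corollary 2.3]{CKOS}}]\label{prop:chain}\leavevmode
\begin{enumerate}
\item If $x,y,v$ are distinct vertices of a prime graph, then there is a chain from $\{x,y\}$ to $v$.
\item For $t\ge3$, a graph with a chain of length $t+1$ has an induced subgraph in $\C_t$.
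\end{enumerate}
\end{PROP}

The only members of $\B_n$ that might not contain $K_n$ are $K_{1,n}^{(1)}$, $\overline{L(K_{2,n})}$, and $H_n$. Each of these three has a matching of $n$ edges and an induced $K_{1,n-1}$. We use this observation here and in the next section.

\begin{PROP}\label{prop:rho}
For $n\ge32$, we have $2^{n/4-7}\le\rho(n)<2^{\lfloor n/2\rfloor}$ and $\rho(n)<R(\lfloor n/2\rfloor+1)$. Also $\rho(\B_n)<4^n$.
\end{PROP}
\begin{proof}
Let $k=\lfloor n/2\rfloor$. We first show that each remnant of $\B_n\cup\C_n$ has at least $k$ vertices. A remnant of $\B_n$ has at least $n-1$ vertices by the observation above. Let $I$ be an independent set in a chain $v_0,\ldots,v_n$. If $v_{i-1},v_i\in I$, then $v_i$ is complete to $\{v_0,\ldots,v_{i-2}\}$, so $v_{i-1}$ is the first member of $I$. Hence $\abs I\le1+\lceil n/2\rceil$, and at least $k$ vertices remain.

In a subsequence of a chain, the adjacency of a vertex to all earlier ones is determined by two bits. So up to isomorphism, the members of $\B_n\cup\C_n$ have at most $12\cdot2^{2n+1}+4^k\le2^{4k+7}$ induced subgraphs on $k$ vertices. In a uniformly random graph on $m=\lfloor2^{k/2-6}\rfloor$ vertices, the expected number of induced copies of these is at most
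\[2^{4k+7}m^k2^{-k(k-1)/2}\le2^{7-3k/2}<1.\]
Therefore $\rho(n)\ge m\ge2^{n/4-7}$.

For the upper bounds, suppose that a graph $F$ has distinct vertices $b_1,\ldots,b_{k+1}$ and that there are $\tau_1,\ldots,\tau_{k+1}\in\{0,1\}$ with $e(b_i,b_j)=\tau_j$ whenever $i<j$. Add pairwise non-adjacent new vertices $a_1,\ldots,a_{k+2}$, where $e(a_i,b_j)$ equals $\tau_j$ for $i<j$, $1-\tau_j$ for $i=j$, $1$ for $i=j+1$, and $0$ for $i>j+1$. Then $a_1,b_1,\ldots,a_{k+1},b_{k+1},a_{k+2}$ is a chain of length $2k+2\ge n+1$. It contains a member of $\C_n$ by Proposition~\ref{prop:chain}(2), and so $F$ contains a remnant of $\C_n$.

Such vertices $b_j$ exist if $F$ has a clique or an independent set of size $k+1$. They also exist if $\abs{V(F)}\ge2^k$: choose $b_{k+1}$ arbitrarily, pass to the larger of its sets of neighbors and non-neighbors, and repeat.

Finally, $K_n$ and $\overline{K_n}$ are remnants of $\B_n$, so $\rho(\B_n)<R(n)\le4^n$.
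\end{proof}

\section{Large prime graphs avoiding the list}\label{sec:lower}

This section gives two constructions. The first attaches all subsets to a Ramsey graph, and is the source of the double exponential.

\begin{PROP}\label{prop:power}
For $t\ge n\ge32$, we have $N(n,t)>2^{\rho(n)}$.
\end{PROP}
\begin{proof}
Let $F$ be a graph on $\rho(n)\ge2$ vertices with no induced remnant of $\B_n\cup\C_n$. Obtain $G$ by adding an independent set $A=\{a_S:\emptyset\ne S\subseteq V(F)\}$, where $a_S$ has neighborhood $S$. Then $\abs{V(G)}\ge2^{\rho(n)}$. Deleting $A$ from an induced member of $\B_n\cup\C_n$ would leave a remnant in $F$, so $G$ has no such subgraph. By Proposition~\ref{prop:chain}(2), it has none in $\C_t$ either.

To see that $G$ is prime, let $X$ be a set of at least two vertices on which no vertex is mixed. If $X$ contains distinct $a_S,a_T$, then it contains $S\triangle T$. If it contains distinct $b,b'\in V(F)$, then it contains $a_{\{b\}}$. So $X$ contains some $b\in V(F)$ and some $a_S$. Consequently it contains every $a_T$ with $b\in T$, including $a_{\{b\}}$ and $a_{V(F)}$, and hence it contains $V(F)$. Now a vertex of $A\setminus X$ would have a neighbor in $V(F)$ and the non-neighbor $a_S$. Thus $X=V(G)$.
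\end{proof}

\begin{PROP}\label{prop:tree}
For $n\ge32$ and $t\ge10n$, we have $N(n,t)>2^{nt/40}$.
\end{PROP}
\begin{proof}
Let $s=\lfloor n/2\rfloor-2$ and $h=\lfloor t/4\rfloor$. By~\cite{Erdos} there is a graph $F$ on $q=\lfloor2^{s/2}\rfloor\ge2^{n/8}$ vertices with no clique or independent set of size $s$. Take the complete $q$-ary rooted tree of depth $h$, and place a copy of $F$ on the children of each non-leaf vertex. Call this graph $G_0$. Obtain $G$ by attaching to each vertex $u$ of $G_0$ a pendant vertex $u'$, regarded as one more child of $u$. Then $\abs{V(G)}\ge q^h\ge2^{nt/40}$.

Let $X$ be a set of at least two vertices on which no vertex is mixed. If $X$ contains two pendant vertices, then it contains their parents. Also $X$ is not of the form $\{u',v\}$ with $v\in V(G_0)$: otherwise $v'$ is mixed on $X$ when $v\ne u$, and a neighbor of $u$ in $G_0$ is mixed on $X$ when $v=u$. So $X$ contains two vertices of $G_0$. For each $u\in X\cap V(G_0)$, it then contains $u'$, and hence all neighbors of $u$. Thus $X=V(G)$, and $G$ is prime.

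Cliques of $G$ have size at most $s$, and independent sets in the neighborhood of a vertex have size at most $2s<n-1$. So $G$ has no $K_n$ and no induced $K_{1,n-1}$, and is therefore $n$-free.

In an induced path of $G$, a step from a parent to a child can be followed only by such steps. So the path goes up the tree, then stays within one copy of $F$, and then goes down. Its length is at most $2(h+1)+2s<2h+n$.

Now let $v_0,\ldots,v_\ell$ be a chain with $\ell>4n$. Each of $v_0,v_2,\ldots,v_{4n-2}$ is complete or anticomplete to the earlier vertices of this list, so $n$ of them form a clique or an independent set. No vertex is complete to these $n$ vertices. Hence for $i>4n$, $v_{i-1}$ is the only earlier neighbor of $v_i$, and $v_{4n},\ldots,v_\ell$ is an induced path. It follows that $\ell<2h+5n\le t$.
\end{proof}

\section{Private systems}\label{sec:private}

We turn to the upper bounds. The goal of this section is to show that the edges between the neighbors and the non-neighbors of any one vertex have a short description.

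A \emph{private system} is a family $(z_i,x_i,y_i)_{i\in I}$ of triples of vertices such that, for all $i,j\in I$,
\begin{itemize}
\item $z_j\notin\{x_i,y_i\}$,
\item $z_i$ is adjacent to $y_i$ and non-adjacent to $x_i$, and
\item $z_j$ is not mixed on $\{x_i,y_i\}$ if $j\ne i$.
\end{itemize}
Its \emph{size} is $\abs I$. The $z_i$ are necessarily distinct, but the pairs $\{x_i,y_i\}$ may overlap. (The switch matrices of Hons~\cite{Hons} are a one-sided version of this notion.) A vertex outside the system \emph{divides} it if it is complete to one of $\{z_i:i\in I\}$ and $\bigcup_{i\in I}\{x_i,y_i\}$ and anticomplete to the other. These notions are preserved when we complement the graph and exchange each $x_i$ with $y_i$.

\begin{PROP}\label{prop:minimal}
Let $Z$ and $P$ be disjoint sets of vertices. There is a private system $(z_i,x_i,y_i)_{i\in I}$, with $z_i\in Z$ and $x_i,y_i\in P$, such that any two vertices of $P$ with the same trace on $Z'=\{z_i:i\in I\}$ have the same trace on $Z$.
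\end{PROP}
\begin{proof}
Choose $Z'\subseteq Z$ minimal with the last property. For each $z\in Z'$, some two vertices of $P$ have the same trace on $Z'\setminus\{z\}$ and different traces on $Z$. They have different traces on $Z'$, so $z$ is the only vertex of $Z'$ mixed on them.
\end{proof}

Let $r=r(n)$ be the least integer such that every $16$-coloring of the edges of $K_r$ has a monochromatic $K_{n+1}$. The usual greedy argument gives $r\le16^{16(n+1)}$, so $\log r=O(n)$. The next proof is in the spirit of~\cite{DOOV} and~\cite[Proposition 3.1]{CKOS}. The dividing vertex $w$ turns an induced matching into $K_{1,n}^{(1)}$ at once, so Ramsey's theorem need not be iterated.

\begin{PROP}\label{prop:ramsey}
Let $(z_i,x_i,y_i)_{i\in I}$ be a private system of size at least $r$ in an $n$-free graph $G$. Let $w$ be a vertex outside it, adjacent to every $z_i$ and to no $x_i$ or $y_i$. Then there are $i_1,\ldots,i_{n+1}\in I$ such that the vertices $a_p=y_{i_p}$ and $b_p=z_{i_p}$ form the half split graph $H'_{n+1}$.
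\end{PROP}
\begin{proof}
Order $I$ linearly. For $i<j$, let $\alpha=e(z_i,y_j)$, $\beta=e(z_j,y_i)$, and $\gamma=e(z_i,z_j)$. If $\alpha=\beta=1$, then $z_i$ is adjacent to $x_j$, so $x_i\ne x_j$, and we put $\delta=e(x_i,x_j)$. Otherwise $y_i\ne y_j$, and we put $\delta=e(y_i,y_j)$. Choose $n+1$ indices all of whose pairs have the same color $(\alpha,\beta,\gamma,\delta)$, and let $Z$, $X$, $Y$ be the corresponding sets of vertices $z_i$, $x_i$, $y_i$.

If $\alpha=\beta=0$, then the edges between $Z$ and $Y$ form a perfect matching. We obtain $L(K_{2,n})$ if $\gamma=\delta=1$, a thin spider with $n$ legs if $\gamma\ne\delta$, and, using $w$, $K_{1,n}^{(1)}$ if $\gamma=\delta=0$. If $\alpha=\beta=1$, then the same argument applies in $\overline G$ to $Z$ and $X$, since there $w$ is complete to $X$ and anticomplete to $Z$.

So $\alpha\ne\beta$. Listing the chosen indices in increasing or decreasing order, we have that $y_{i_p}$ is adjacent to $z_{i_q}$ exactly when $p\ge q$. If $\gamma=\delta=0$, then $G$ contains $H_n$. If $\gamma=\delta=1$, then $(Z\cup Y)\setminus\{z_{i_1},y_{i_{n+1}}\}$ induces $\overline{H_n}$. If $(\gamma,\delta)=(0,1)$, then $Z\cup Y\cup\{w\}$ induces $H'_{n+1,I}$, which contains $H'_{n,I}$. Hence $(\gamma,\delta)=(1,0)$, as required.
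\end{proof}

The following case analysis is taken from the proof of~\cite[Proposition 5.1]{CKOS}.

\begin{PROP}\label{prop:types}
In an $n$-free graph, let an independent set $A$ and a clique $B$ form a half split graph of height at least $n$, and let $u\notin A\cup B$.
\begin{enumerate}
\item The vertex $u$ is not both complete to $A$ and anticomplete to $B$.
\item Let $p\notin A\cup B\cup\{u\}$ be complete to $B$ and anticomplete to $A$. If $e(u,v)=\tau$ for all $v\in A\cup B$, then $e(u,p)=\tau$.
\end{enumerate}
\end{PROP}
\begin{proof}
We may assume that the height is $n$. If (1) fails, then $A\cup B\cup\{u\}$ induces $H'_{n,I}$. If (2) fails with $\tau=0$, then $(A\cup B\cup\{p,u\})\setminus\{a_n\}$ induces $H_n^*$. If it fails with $\tau=1$, then $(A\cup B\cup\{p,u\})\setminus\{b_1\}$ induces $\overline{H_n^*}$.
\end{proof}

\begin{COR}\label{cor:two}
Let $w$ divide a private system in an $n$-free graph, and let $u\ne w$ be a vertex outside the system. If $e(u,v)\ne e(u,w)$ for every vertex $v$ of the system, then the system has size less than $r$.
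\end{COR}
\begin{proof}
By complementing, we may assume that $w$ is adjacent to every $z_i$. If the size is at least $r$, then the half split graph from Proposition~\ref{prop:ramsey} contradicts Proposition~\ref{prop:types}(2) with $p=w$.
\end{proof}

When no such vertex $u$ is given, we use primeness and pay a factor linear in the length of the chains.

\begin{PROP}\label{prop:one}
Let $G$ be a prime $n$-free graph with no chain of length $t$. Every private system divided by a vertex has size at most $D=3tr^4$.
\end{PROP}
\begin{proof}
Let $w$ divide a private system $(z_i,x_i,y_i)_{i\in I}$ of size $m\ge r$. By complementing, we may assume that $w$ is adjacent to every $z_i$. Say that a vertex is \emph{normal at $i$} if it is not in $\{y_i,z_i\}$, is adjacent to $z_i$, and is non-adjacent to $y_i$. Thus $w$ is normal at every index.

Call a triple $(j,i,k)$ of distinct indices \emph{good} if $z_j$ is normal at $i$ and $z_k$ is adjacent to $y_i$. Every set of $r$ indices contains a good triple, namely $(i_3,i_2,i_1)$ in the notation of Proposition~\ref{prop:ramsey}. By double counting, there are at least $\binom m3/\binom r3\ge(m/r)^3$ good triples. So there are $j\ne k$ for which the set $J=\{i:(j,i,k)\text{ is good}\}$ has size at least $m/r^3$.

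By Proposition~\ref{prop:chain}(1), there is a chain $v_0,\ldots,v_\ell$ from $\{w,z_j\}$ to $z_k$, and $\ell<t$. Let $J_h$ be the set of $i\in J$ at which all of $v_0,\ldots,v_h$ are normal. Then $J_1=J$ and $J_\ell=\emptyset$.

We claim that $\abs{J_{h-1}\setminus J_h}<3r$ for $2\le h\le\ell$. The vertex $v_h$ has a neighbor $p$ and a non-neighbor $q$ among $v_0,\ldots,v_{h-1}$. For $i\in J_{h-1}$, both $p$ and $q$ are normal at $i$, so $v_h\notin\{y_i,z_i\}$. If the claim fails, then there are $r$ indices $i\in J_{h-1}$ on which the pair $(e(v_h,y_i),e(v_h,z_i))$ takes one common value in $\{(1,0),(0,0),(1,1)\}$. Proposition~\ref{prop:ramsey}, applied to these indices and $w$, gives a half split graph. The value $(1,0)$ contradicts Proposition~\ref{prop:types}(1). The values $(0,0)$ and $(1,1)$ contradict Proposition~\ref{prop:types}(2), applied with $p$ and with $q$ respectively. This proves the claim, and hence $m/r^3\le\abs J\le3rt$.
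\end{proof}

\section{Prime graphs with no large shattered set}\label{sec:count}

A set $B\subseteq V(G)$ is \emph{shattered} if every subset of $B$ is the trace on $B$ of a vertex outside $B$. Let $d(G)$ be the maximum size of a shattered set; this is a variant of the VC-dimension of $G$.

Throughout this section, $t\ge3$, $G$ is a prime $n$-free graph with no chain of length $t$, and $D=3tr^4$. We bound $\abs{V(G)}$ in terms of $d(G)$, starting with a small set that distinguishes all other vertices. Its construction is a pruned form of the partition refinement used to compute modular decompositions~\cite{EGMS}.

\begin{PROP}\label{prop:locate}
There is a non-empty set $Z\subseteq V(G)$ with $\abs Z\le D(2r)^t$ such that the vertices outside $Z$ have pairwise distinct traces on $Z$.
\end{PROP}
\begin{proof}
We build a rooted tree whose nodes are labeled by pairs $(w,X)$, where $X\subseteq V(G)$ and $w\in V(G)\setminus X$. The root is $(v,V(G)\setminus\{v\})$ for an arbitrary vertex $v$. Given a node $(w,X)$, put $X_\tau=\{x\in X:e(w,x)=\tau\}$ for $\tau\in\{0,1\}$. For each $\tau$, Proposition~\ref{prop:minimal} gives a set $Z_\tau\subseteq X_{1-\tau}$ such that vertices of $X_\tau$ with equal traces on $Z_\tau$ have equal traces on $X_{1-\tau}$. The children of $(w,X)$ are the pairs $(z,X_\tau)$ with $\tau\in\{0,1\}$ and $z\in Z_\tau$. Let $Z$ be the set of first coordinates of all nodes.

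The private systems defining $Z_0$ and $Z_1$ are divided by $w$. So the root has at most $2D$ children by Proposition~\ref{prop:one}. If $(w,X)$ has a parent $(u,X')$, then $e(u,x)\ne e(u,w)$ for all $x\in X$, so $(w,X)$ has fewer than $2r$ children by Corollary~\ref{cor:two}.

Let $(w_0,X^0),\ldots,(w_h,X^h)$ be a path from the root, with $h\ge1$. By construction $w_h$ is mixed on some pair $\{x,y\}\subseteq X^h$. For $i<h$, the vertices $x,y,w_h,\ldots,w_{i+2}$ lie in $X^{i+1}$, so $w_i$ has the same adjacency to all of them and the opposite adjacency to $w_{i+1}$. Thus $x,y,w_h,\ldots,w_0$ is a chain of length $h+2$, and $h\le t-3$. It follows that $\abs Z\le D(2r)^t$.

Fix $x\notin Z$. Let $Y$ be the set of vertices $y$ satisfying
\begin{equation}\label{eq:follow}
y\in X\quad\text{and}\quad e(w,y)=e(w,x)
\end{equation}
for every node $(w,X)$ with $x\in X$. Then $x\in Y$ and $v\notin Y$. If $y\notin Z$ has the same trace on $Z$ as $x$, then $y\in Y$, by induction on the depth of the node. So it suffices to show that $Y=\{x\}$. As $G$ is prime, this follows if no vertex is mixed on $Y$.

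Certainly $v$ is not mixed on $Y$. Let $z\notin Y\cup\{v\}$, and choose a node $(w,X)$ with $x\in X$, as near to the root as possible, at which \eqref{eq:follow} fails for $z$. Then $z\in X$, either because this node is the root or because \eqref{eq:follow} holds for $z$ at its parent. Writing $\tau=e(w,x)$, we therefore have $z\in X_{1-\tau}$ and $Y\subseteq X_\tau$. For each $z'\in Z_\tau$, the pair $(z',X_\tau)$ is a node with $x\in X_\tau$, so $z'$ is not mixed on $Y$. All vertices of $Y$ thus have the same trace on $Z_\tau$, and hence on $X_{1-\tau}$. In particular, $z$ is not mixed on $Y$.
\end{proof}

We use the Sauer--Shelah lemma~\cite{Sauer,Shelah}: if a family of subsets of an $m$-set has more than $\sum_{i\le d}\binom mi$ members, then its intersections with some set of size $d+1$ include all subsets of that set.

\begin{PROP}\label{prop:count}
We have $\abs{V(G)}\le3(D+1)^{2d(G)+1}(2r)^t$.
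\end{PROP}
\begin{proof}
Put $Q=(D+1)^{d(G)}$. For a vertex $w$, let $V_\tau(w)=\{x\ne w:e(w,x)=\tau\}$. By Propositions~\ref{prop:minimal} and~\ref{prop:one}, the trace of a vertex of $V_\tau(w)$ on $V_{1-\tau}(w)$ is determined by its trace on a fixed subset of $V_{1-\tau}(w)$ of size at most $D$. By the Sauer--Shelah lemma, there are at most $\sum_{i\le d(G)}\binom Di\le Q$ such traces.

Let $Z=\{z_1,\ldots,z_m\}$ be given by Proposition~\ref{prop:locate}. Starting from the single class $V(G)\setminus Z$, split the classes according to adjacency to $z_1,\ldots,z_m$ in turn. A class that is split by $w=z_j$ contains some $x\in V_0(w)$ and some $y\in V_1(w)$. Its common trace on $\{z_1,\ldots,z_{j-1}\}$ is determined by the trace of $x$ on $V_1(w)$ together with the trace of $y$ on $V_0(w)$. So at most $Q^2$ classes are split at each step. The final classes are singletons, and therefore $\abs{V(G)}\le m+1+Q^2m\le3Q^2m$.
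\end{proof}

\section{Making use of a large shattered set}\label{sec:shatter}

It remains to bound $d(G)$. Lozin~\cite{Lozin} showed, by two nested applications of Ramsey's theorem, that excluding a bipartite graph, a co-bipartite graph, and a split graph bounds the VC-dimension. For families closed under complementation, we obtain a bound which the construction of Proposition~\ref{prop:power} shows to be sharp up to an additive polynomial term.

Write $[k]=\{1,\ldots,k\}$. For $s\in S$, an \emph{$s$-transversal} in $[k]^S$ is a set of $k$ points whose $s$-coordinates are distinct. The next proof combines the greedy embedding argument of Erd\H os and Hajnal~\cite{EH} with an entropy estimate.

\begin{PROP}\label{prop:transversal}
Let $k\ge2$, and let $S_0$ and $S_1$ be disjoint sets of size $L=6k^6$. Every graph on $\Omega=[k]^{S_0\cup S_1}$ has an independent $s$-transversal for some $s\in S_0$, or an $s$-transversal that is a clique for some $s\in S_1$.
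\end{PROP}
\begin{proof}
Let $\varepsilon=1/(2k^2)$, $\eta=\varepsilon^{k+1}$, and $\delta=\eta^k$. For $U\subseteq\Omega$, put $U(s,i)=\{u\in U:u_s=i\}$. Call $s$ \emph{balanced} for $U$ if $\abs{U(s,i)}\ge\abs U/(2k)$ for all $i\in[k]$.

We claim that if $\abs U\ge\delta\abs\Omega$, then fewer than $L/k$ coordinates are unbalanced for $U$. Choose $u\in U$ uniformly at random, and let $\mathrm H$ denote entropy with natural logarithms. Subadditivity of entropy gives $\sum_s(\ln k-\mathrm H(u_s))\le\ln(1/\delta)$, and every term is non-negative. If $s$ is unbalanced, then $u_s$ has total variation distance at least $1/(2k)$ from the uniform distribution, so $\ln k-\mathrm H(u_s)\ge1/(2k^2)$ by Pinsker's inequality (see~\cite{CT}). The number of unbalanced coordinates is thus at most
\[2k^2\ln(1/\delta)=2k^3(k+1)\ln(2k^2)<6k^5=L/k.\]

Suppose that there is no independent $s$-transversal with $s\in S_0$. We next claim that every $U$ with $\abs U\ge\delta\abs\Omega$ has disjoint subsets $X,Y$, each of size at least $\eta\abs U$, such that every vertex of $Y$ has fewer than $\varepsilon\abs X$ non-neighbors in $X$.

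Take $s\in S_0$ balanced for $U$, and start with $W_j=U(s,j)$ for $j\in[k]$. For $i=1,2,\ldots$ in turn, try to choose a vertex of $W_i$ with at least $\varepsilon\abs{W_j}$ non-neighbors in $W_j$ for every $j>i$. If there is one, replace each such $W_j$ by the set of its non-neighbors in $W_j$. All the sets $W_j$ keep size at least $\varepsilon^k\abs U/(2k)>0$. Completing $k$ steps would give an independent $s$-transversal, so some step $i<k$ fails. Then for some $j>i$, at least $\abs{W_i}/k$ vertices of $W_i$ have fewer than $\varepsilon\abs{W_j}$ non-neighbors in $W_j$. Taking these vertices as $Y$, and $X=W_j$, proves the claim.

Starting from $Y_0=\Omega$, apply this claim to $Y_{i-1}$ to obtain $X_i$ and $Y_i$, for $i=1,\ldots,k$. All these sets have size at least $\delta\abs\Omega$. By the first claim, some $s\in S_1$ is balanced for all of $X_1,\ldots,X_k$. For $i=k,k-1,\ldots,1$, choose a vertex of $X_i(s,i)$ adjacent to all vertices already chosen. This is possible, because those vertices lie in $Y_i$, and so they exclude fewer than $k\varepsilon\abs{X_i}=\abs{X_i}/(2k)$ candidates. The chosen vertices form a clique and an $s$-transversal.
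\end{proof}

\begin{PROP}\label{prop:shatter}
Let $k\ge2$, and let $\HH$ be a family of graphs with at most $k$ vertices that is closed under complementation. If $G$ has no induced subgraph in $\HH$, then $d(G)\le\rho(\HH)+24k^7$.
\end{PROP}
\begin{proof}
Let $L$, $S_0$, $S_1$, $\Omega$ be as in Proposition~\ref{prop:transversal}, and suppose that $B$ is a shattered set with $\abs B>\rho(\HH)+4kL$. Every set of more than $\rho(\HH)$ vertices contains a remnant of $\HH$, both in $G$ and in $\overline G$. We can therefore greedily choose pairwise disjoint subsets $B_s,B_s'$ of $B$, for $s\in S_0\cup S_1$, such that $\abs{B_s'}=k$ and $G[B_s]=F_s\setminus I_s$ for some $F_s\in\HH$. Here $I_s$ is an independent set of $F_s$ if $s\in S_0$, and a clique of $F_s$ if $s\in S_1$. Fix an ordering of each $I_s$ and each $B_s'$.

Since $B$ is shattered, for each $u\in\Omega$ there is a vertex $\varphi(u)\notin B$ such that, for every $s$,
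\begin{itemize}
\item the only neighbor of $\varphi(u)$ in $B_s'$ is the $u_s$-th vertex of $B_s'$, and
\item if $u_s\le\abs{I_s}$, then $\varphi(u)$ has the same trace on $B_s$ as the $u_s$-th vertex of $I_s$ has in $F_s$.
\end{itemize}
The first condition makes $\varphi$ injective. Join $u,u'\in\Omega$ when $\varphi(u)$ and $\varphi(u')$ are adjacent, and let $T$ be an $s$-transversal given by Proposition~\ref{prop:transversal}. Then $B_s\cup\{\varphi(u):u\in T,\ u_s\le\abs{I_s}\}$ induces $F_s$, a contradiction.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

Let $t\ge3$, and let $G$ be a prime graph with no induced subgraph in $\B_n\cup\C_t$. By Proposition~\ref{prop:chain}(2), $G$ has no chain of length $t+1$. Since $\log r=O(n)$, Proposition~\ref{prop:count} gives
\begin{equation}\label{eq:final}
\log(\abs{V(G)}+1)=O\bigl(nt+d(G)(n+\log t)\bigr),
\end{equation}
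where the implied constant is absolute.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds on $\rho(n)$ are in Proposition~\ref{prop:rho}, and $\log N(n)\ge\rho(n)$ by Proposition~\ref{prop:power}.

For the upper bound, take $t=n$ above. The members of $\B_n\cup\C_n$ have at most $2n+1$ vertices, so $d(G)\le\rho(n)+24(2n+1)^7$ by Proposition~\ref{prop:shatter}. As $\rho(n)\ge2^{n/4-7}$, this is $O(\rho(n))$. Now \eqref{eq:final} yields $\log N(n)=O(n^2+n\rho(n))=O(n\rho(n))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Propositions~\ref{prop:rho} and~\ref{prop:power}, $\log N(n,t)\ge2^{n/4-7}$. This gives the lower bound when $t<10n$, since then $nt=O(2^{n/4})$. When $t\ge10n$, we combine it with Proposition~\ref{prop:tree}.

For the upper bound, Proposition~\ref{prop:shatter} applied to $\B_n$, together with Proposition~\ref{prop:rho}, shows that $d(G)\le d_0$, where $d_0=4^n+24(2n+1)^7=O(4^n)$. Moreover,
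\[d_0\log t=d_0\log d_0+d_0\log(t/d_0)\le d_0\log d_0+t.\]
So \eqref{eq:final} yields $\log N(n,t)=O(nt+n4^n)$.
\end{proof}

\end{document}
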